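\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crit}[thm]{Criterion}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\ts}{\mathrm{Sup}}

\begin{document}

\title{Mellin transforms, mixed transfinite diameter and linear independence of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a linear independence criterion for periods given by Mellin integrals in any number of parameters, in answer to a question of Brown. The hypothesis is an upper bound on a mixed transfinite diameter, in which a proportion $\theta$ of the points lie on the domain of integration and the others range over a set containing the remaining cycles. The conclusion is that the periods span a space of dimension greater than $1/\theta$, with a measure of simultaneous approximation. This dimension is best possible for every $\theta$. The proof replaces Gram determinants by integrals of Selberg type, whose holonomicity supplies the non-vanishing. With Brown's own denominators, for rectangular modules, we obtain an irrationality measure and the case $\theta=1/2$.
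\end{abstract}

\maketitle

\section{Introduction}

Brown \cite{Br} has shown that a family of Mellin integrals spans a $\Q$-vector space of dimension at least two if the transfinite diameter of the domain of integration is small compared with the denominators. This extends a criterion of Zudilin \cite{Zu} to any number of parameters. In \cite[\S1.5]{Br} he asks for a corresponding criterion for linear independence. The purpose of this note is to give one.

The difficulty is non-vanishing. Brown's argument uses a Gram determinant, which is positive. To go beyond irrationality one would evaluate the same determinant at a simultaneous rational approximation to the periods. At the most useful approximations, however, the matrix need not be definite. We therefore keep the number of points fixed and raise the Vandermonde determinant to a high power. The resulting integrals are polynomials of \emph{fixed degree} in the periods and satisfy a linear recurrence. If they vanished at a good approximation, the recurrence would transport this vanishing to one fixed polynomial, which is positive near the periods.

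\subsection{Mellin periods and simultaneous approximation}
Let $X$ be a smooth affine variety of dimension $d$ over $\Q$, with a normal crossing divisor $Y$, a regular $d$-form $\omega$ and a morphism $f=(f_1,\ldots,f_r):X\to\mathbb A^r$, all defined over $\Q$. Let $\sigma$ be a $d$-chain with boundary in $Y(\C)$. Put
\[ R=\Q[f_1,\ldots,f_r]\subset \mathcal O(X),\qquad V_f=\mathrm{Spec}\,R,\qquad \tau=f(\sigma)\subset V_f(\C).\]
Choose a basis $[\omega_1],\ldots,[\omega_m]$ of the subspace of $H^d_{\rm dR}(X,Y)$ spanned by the classes $[F\omega]$, $F\in R$, and write $[F\omega]=\sum_i a_i(F)[\omega_i]$ with $a_i(F)\in \Q$. Then
\[ \int_\sigma F\omega=a_1(F)\xi_1+\cdots+a_m(F)\xi_m,\qquad\text{where } \xi_i=\int_\sigma\omega_i .\]

We assume throughout that the $f_i$ are real on $\sigma$ and that $\omega$ restricts to a non-zero positive measure on $\sigma$. A \emph{module} is a non-zero free $\Z$-module $\M\subset R$ of finite rank such that $\int_\sigma F^2\omega$ is positive definite on $\M\otimes\R$. The last condition is automatic under the assumptions (P1)--(P3) of \cite{Br}. A \emph{carrier} is a compact set $K$, with $\tau\subset K\subset V_f(\C)$, such that each $a_i$ is integration against a complex measure on $K$. Carriers always exist (\S\ref{sect:carriers}), and we fix one.

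Let $D(\xi)=\dim_\Q(\Q\xi_1+\cdots+\Q\xi_m)$. Let $\Theta(\xi)$ be the infimum of the $\theta\in(0,1)$ such that
\begin{equation}\label{approx}
|x-q\xi|>q^{-\theta/(1-\theta)}\qquad\text{for all $x\in\Z^m$ and all sufficiently large real $q$},
\end{equation}
with $\Theta(\xi)=1$ if there are none. One has $D(\xi)\ge 1/\Theta(\xi)$ (Lemma \ref{lem:dirichlet}). If $\xi=(1,\xi_2)$ and $\Theta(\xi)<1$, then the irrationality exponent of $\xi_2$ is at most $1/(1-\Theta(\xi))$.

\subsection{Contents and results}
\subsubsection{Mixed transfinite diameter}
Let $\M$ be a module with basis $F_1,\ldots,F_N$ and put $V_\M(z)=\det(F_i(z_l))$. For $0\le j\le N$ define
\[ t_j(\M)=\sup\{\,|V_\M(z)|\ :\ z_1,\ldots,z_j\in\tau,\ \ z_{j+1},\ldots,z_N\in K\,\}.\]
Consider modules $\M_n$ of ranks $N_n$, not necessarily nested, and exponents $e_n>0$ with $N_n\log N_n=o(e_n)$. For $0<\theta\le1$ the \emph{mixed transfinite diameter} is
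\[ \ts_\theta=\limsup_n\ t_{\lfloor\theta N_n\rfloor}(\M_n)^{1/e_n}.\]
It is a non-increasing function of $\theta$, and $\ts_1$ is Brown's supremal transfinite diameter of $\tau$.

\subsubsection{Selberg polynomials and the criterion}
For $x=(x_1,\ldots,x_m)$ put $L_x=\sum_i x_ia_i$. Since $V_\M\in R^{\otimes N}$, we may define
\[ S_k(x)=L_x^{\otimes N}\big(V_\M^{2k}\big)\in\Q[x_1,\ldots,x_m]\qquad(k\ge1).\]
This polynomial is homogeneous of degree $N$, and
\begin{equation}\label{positive}
S_k(\xi)=\int_{\sigma^N}V_\M^{2k}\,\omega^{\boxtimes N}>0 .
\end{equation}
Let $\Delta_k$ be the least positive rational number such that $\Delta_kS_k\in\Z[x]$. Set
\[ \delta^*(\M)=\limsup_k\Delta_k^{1/k},\qquad \delta^*=\limsup_n\delta^*(\M_n)^{1/e_n}.\]
In the inequalities below, all factors are understood to be finite. Our main result is the following.

\begin{crit}\label{crit}
Let $0<\theta\le 1$. If $\ \ts_\theta^2\,\delta^*<1$, then $\Theta(\xi)<\theta$. In particular,
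\[\dim_\Q(\Q\xi_1+\cdots+\Q\xi_m)>1/\theta .\]
\end{crit}

Thus, to prove that the dimension exceeds $D$, one places one point in $D$ on the domain of integration. For every $\theta$ there is an example which satisfies the hypothesis and has dimension exactly $\lfloor1/\theta\rfloor+1$ (Proposition \ref{prop:sharp}). For every one-parameter family of Ap\'ery type, the criterion gives a strictly better exponent than Nesterenko's criterion \cite{Ne} applied to the same data (Proposition \ref{prop:nest}).

\subsubsection{The denominators of the Gram matrix}
Let $Q_n(x)=(L_x(F_iF_j))_{i,j}$ be the Gram matrix of $\M_n$. Choose rational numbers $\delta_n>0$ with $\delta_n\det Q_n(x)\in\Z[x]$, and put $\delta=\limsup_n\delta_n^{1/e_n}$. Brown's criterion states that $\ts_1^2\,\delta<1$ implies $D(\xi)\ge2$. It corresponds to $k=1$, because $S_1=N_n!\det Q_n$.

We can also strengthen it without changing $\delta$. Suppose that the $f_i$ are algebraically independent, write $|\lambda|=\max_i\lambda_i$, and take the \emph{rectangular modules}
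\[ \M_n=\bigoplus_{\lambda\in\Z_{\geq 0}^r,\ |\lambda|<n}\Z f^\lambda,\qquad N_n=n^r,\qquad e_n=\frac r2\,n^r(n-1)\qquad (n\ge 2).\]
There are constants $C$ and $\rho>1$ (see \S\ref{sect:rect}) such that
\begin{equation}\label{rho}
\sup_K|F|\le C\rho^h\Big(\int_\sigma|F|^2\omega\Big)^{1/2}
\end{equation}
for all complex polynomials $F$ of degree at most $h$ in each $f_i$.

\begin{thm}\label{thm:gram}
Consider the rectangular modules.
\begin{enumerate}
\item If $\ts_1^2\,\delta<1$, then $\displaystyle\Theta(\xi)\le1+\frac{r\log(\ts_1^2\,\delta)}{4\log\rho}<1$.
\item If $\ts_{1/2}^2\,\delta<1$, then $D(\xi)\ge3$.
\end{enumerate}
\end{thm}

\subsection{Intuitive example}
We keep the rectangular modules. Let $d_h=\mathrm{lcm}(1,\ldots,h)$, with $d_0=1$, and suppose as in \cite[\S1.4]{Br} that for some integer $w\ge0$
\begin{equation}\label{den}
d_{|\lambda|}^{\,w}\,a_i(f^\lambda)\in\Z\qquad\text{for all $i$ and $\lambda$}.
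\end{equation}
Define
\[ b_r=\frac{2r+1}{r+1},\qquad c_r=2\int_0^1(1-y)^{1/r}\log\frac1y\,dy,\qquad
u(c)=\frac{r+1}{2\log\rho}\Big(\log\frac1{\ts_1}-\frac{wc}{r}\Big).\]
Brown's condition in this situation is $u(b_r)>0$.

\begin{cor}\label{cor:intuitive}
Assume \eqref{den}.
\begin{enumerate}
\item If $u(c_r)>0$, then $u(c_r)<1$ and $D(\xi)\ge\big(1-u(c_r)\big)^{-r/(r+1)}$.
\item If $u(b_r)>0$, then $1/D(\xi)\le\Theta(\xi)\le1-\frac r{r+1}u(b_r)$.
\item If $u(b_r)>1-2^{-1-1/r}$, then $D(\xi)\ge3$.
\end{enumerate}
\end{cor}

As a function of $u\in(0,1)$, the dimension bound in (1) is larger than the one in (2). It is unbounded, whereas the latter stays below $r+1$. The quantity $1/(1-u)$ plays the role of Nesterenko's bound, and the exponent $r/(r+1)$ improves as the number of parameters grows.

One point remains open. We do not know whether $\delta^*$ can be replaced by $\delta$ in the dimension bound of Criterion \ref{crit} when $\theta\le1/3$, even for rectangular modules. Under \eqref{den} this is the difference between $c_r$ and $b_r$. One has $c_1=b_1=3/2$, while $c_2=1.707\ldots$ and $b_2=1.666\ldots$, and both sequences tend to $2$.

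\subsection{Plan and comments}
Section \ref{sect:mellin} treats carriers and recurrences. In \S\ref{sect:vdm} we show that $t_j$ is almost log-concave in $j$, which is why a single proportion $\theta$ appears in the criterion. The criterion is proved in \S\ref{sect:crit}, Theorem \ref{thm:gram} in \S\ref{sect:gram}, and Corollary \ref{cor:intuitive} in \S\ref{sect:den}. Examples and comments follow.

Since Fauzan's proof of the irrationality of $\zeta(5)$ \cite{Fa}, determinants have given irrationality measures \cite{Fa,NG5,DR}, linear independence of particular numbers \cite{Lai}, and counts of irrational zeta values \cite{FLSZ}. The last paper contains a non-vanishing theorem for Hankel determinants in one variable. Dimension bounds and simultaneous approximation exponents for Hurwitz zeta values are obtained in \cite{CM}. The holonomy bounds of \cite{CDT} are another route to linear independence in one variable.

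Several of our ingredients are not new. The proof of Proposition \ref{prop:perturb} is the perturbation of a positive Gram matrix which underlies the measures in \cite{Fa,NG5}. For $r=1$ the $S_k$ are Hankel hyperdeterminants \cite{LT}. Integrals of powers of Vandermonde determinants were used arithmetically by Nair and Chudnovsky in the Gelfond--Schnirelman method (see \cite{Pr}). The use of a recurrence to prove non-vanishing has been familiar since Ap\'ery.

\section{Mellin transforms and their carriers}\label{sect:mellin}

\subsection{Carriers}\label{sect:carriers}
Extend the coordinate $a_i$ to a linear form on $H^d_{\rm dR}(X,Y)$. By the comparison isomorphism there is a relative cycle $\gamma_i$, with complex coefficients, such that $a_i(F)=\int_{\gamma_i}F\omega$ for all $F\in R$. The image under $f$ of the supports of $\sigma,\gamma_1,\ldots,\gamma_m$ is therefore a carrier.

For any carrier $K$ there is a constant $C_0$ with the following two properties. The form $L_\xi$ is given by a measure on $\tau$ of mass at most $C_0$. For every $v\in\R^m$, the form $L_v$ is given by a measure on $K$ of total variation at most $C_0|v|$.

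\subsection{Holonomicity}
\begin{lem}\label{lem:nonvanishing}
Let $\M$ be a module. There are integers $\ell\geq 0$, $k_0\geq 1$ and a neighbourhood $U$ of $\xi$ in $\R^m$ such that, for all $x\in U$ and $k\ge k_0$, the numbers $S_k(x),\ldots,S_{k+\ell}(x)$ are not all zero.
\end{lem}

\begin{proof}
We first recall why the $S_k$ satisfy a recurrence (compare \cite{LS}). Put $G=V_\M^2$ and $\Omega=\omega^{\boxtimes N}$. Let $W\subset X^N$ be the normal crossing divisor on which some component lies in $Y$. The complement $Z$ of $\{tG=1\}$ in $X^N$ is smooth and affine over $\Q(t)$. The space $H_{\rm dR}^{dN}(Z,W\cap Z)$ is finite-dimensional over $\Q(t)$. It is the quotient of the forms of top degree by the differentials of forms vanishing on $W$. Hence there is a non-zero $P\in\Q[t,\partial_t]$ such that $P\big(\Omega/(1-tG)\big)$ is such a differential.

For small $t$, the cycles $\gamma_{i_1}\times\cdots\times\gamma_{i_N}$ avoid $\{tG=1\}$, and their boundaries lie in $W$. By Stokes' theorem, $P$ annihilates the series $\sum_{k\ge0}L_x^{\otimes N}(G^k)t^k$ for every $x$. Comparing coefficients and shifting the index gives polynomials $p_0\neq0,p_1,\ldots,p_\ell$, independent of $x$, with
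\[ p_0(k)S_k+p_1(k)S_{k+1}+\cdots+p_\ell(k)S_{k+\ell}=0\]
for all large $k$. Choose $k_0\ge1$ such that this holds, and $p_0(k)\ne0$, for all $k\ge k_0$.

If $S_k(x)=\cdots=S_{k+\ell}(x)=0$ for some $k\ge k_0$, then $S_{k_0}(x)=0$ by descending induction. By \eqref{positive}, we may take $U=\{x:S_{k_0}(x)\ne0\}$.
\end{proof}

\subsection{The geometry of numbers}
Let $E\subset\R^m$ be the smallest subspace defined over $\Q$ which contains $\xi$. It has dimension $D(\xi)$, and $E\cap\Z^m$ is a lattice in $E$.

\begin{lem}\label{lem:dirichlet}
One has $\Theta(\xi)\ge1/D(\xi)$.
\end{lem}

\begin{proof}
Write $D=D(\xi)$ and suppose that \eqref{approx} holds for some $\theta\in(0,1)$. No non-zero integer vector lies on $\R\xi$, since its multiples would contradict \eqref{approx}. In particular $D\ge2$.

By Minkowski's convex body theorem in $E$, there is a constant $C$ such that, for every $H>0$, there is a non-zero integer vector $x=q\xi+v$ with
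\[ v\perp\xi,\qquad 0\le q\le CH,\qquad |v|\le H^{-1/(D-1)}.\]
Since $v\neq 0$, we have $q\to\infty$ as $H\to\infty$. Then \eqref{approx} gives $1/(D-1)\le\theta/(1-\theta)$, that is, $\theta\ge1/D$.
\end{proof}

\section{Mixed Vandermonde determinants}\label{sect:vdm}

\subsection{Almost log-concavity}
Write $\|\cdot\|_\tau$ and $\|\cdot\|_K$ for the supremum norms on $\tau$ and $K$. Both are norms on $\M\otimes\C$, by the definition of a module.

\begin{lem}\label{lem:singular}
Let $\M$ have rank $N$. There are numbers $A>0$ and $1\ge s_1\ge\cdots\ge s_N>0$ with the following properties.
\begin{enumerate}
\item For $0\le j\le N$, one has $N^{-N/2}A\,s_1\cdots s_j\le t_j(\M)\le N^{3N/2}A\,s_1\cdots s_j$.
\item The inequality $\|F\|_\tau\ge s_i\|F\|_K$ holds on some subspace of $\M\otimes\C$ of dimension $i$. Conversely, if $\|F\|_\tau\ge s\|F\|_K$ holds on a subspace of dimension $i$, then $s_i\ge s/N$.
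\end{enumerate}
\end{lem}

\begin{proof}
By John's ellipsoid theorem there are Hermitian norms $|\cdot|_\tau$ and $|\cdot|_K$ with
\[ N^{-1/2}\|F\|_\tau\le|F|_\tau\le\|F\|_\tau\le\|F\|_K\le|F|_K\le N^{1/2}\|F\|_K .\]
Choose a basis $\phi_1,\ldots,\phi_N$ which is orthonormal for $|\cdot|_K$ and orthogonal for $|\cdot|_\tau$, ordered so that $s_i=|\phi_i|_\tau$ is non-increasing. Part (2) follows from the min-max principle.

Define $A$ by $|V_\M(z)|=A\,|\det(\phi_i(z_l))|$. We have $|\phi_i|\le1$ on $K$ and $|\phi_i|\le N^{1/2}s_i$ on $\tau$. Expanding the determinant gives $t_j\le N!\,N^{j/2}A\,s_1\cdots s_j$, whence the upper bound in (1).

The $l$-th coordinate form $\phi_l^*$ satisfies $|\phi_l^*(F)|\le\|F\|_\tau/s_l$ and $|\phi_l^*(F)|\le N^{1/2}\|F\|_K$. By the Hahn--Banach and Riesz theorems, it is represented by a measure $\mu_l$. For $l\le j$ we take $\mu_l$ on $\tau$, of total variation at most $1/s_l$. For $l>j$ we take it on $K$, of total variation at most $N^{1/2}$. Then
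\[ 1=\int\det(\phi_i(z_l))\,d\mu_1(z_1)\cdots d\mu_N(z_N)\le\frac{t_j}{A}\cdot\frac{N^{N/2}}{s_1\cdots s_j}. \qedhere\]
\end{proof}

For $T\ge0$ and $0<\theta\le1$, define
\[ \Phi_\M(T,\theta)=\max_{0\le h\le N}e^{T(h-\theta N)}\,t_h(\M)^2 .\]

\begin{cor}\label{cor:Phi}
Let $j=\lfloor\theta N\rfloor$ and put $s_0=1$. If $T\ge-2\log s_j$, then
\begin{equation}\label{Phi}
\Phi_\M(T,\theta)\le N^{4N}\,t_j(\M)^2\prod_{i>j}\max(1,e^Ts_i^2).
\end{equation}
For $T=-2\log s_j$, the product equals $1$.
\end{cor}

\begin{proof}
Since $j\le\theta N$ and $T\geq 0$, Lemma \ref{lem:singular}(1) gives
\[ e^{T(h-\theta N)}t_h^2\le N^{4N}t_j^2\ \prod_{i\le h}e^Ts_i^2\Big/\prod_{i\le j}e^Ts_i^2 .\]
The factors $e^Ts_i^2$ with $i\le j$ are at least $1$, which proves \eqref{Phi}. If $T=-2\log s_j$, those with $i>j$ are at most $1$.
\end{proof}

\subsection{Rectangular modules}\label{sect:rect}
Suppose that the $f_i$ are algebraically independent. Near a point at which $\omega|_\sigma\ne0$, the chain $\sigma$ is a totally real submanifold of maximal dimension. It is therefore not contained in the locus where $df$ has rank less than $r$. It follows that $f_*(\omega|_\sigma)$ dominates a positive multiple of Lebesgue measure on some cube in $\R^r$. Expansion in products of Legendre polynomials on this cube proves \eqref{rho} for some $C$ and $\rho>1$.

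\begin{prop}\label{prop:rect}
For the rectangular modules,
\[\log\ts_\theta\le\log\ts_1+\frac{2\log\rho}{r+1}\big(1-\theta^{1+1/r}\big).\]
\end{prop}

\begin{proof}
Let $1\le i\le N=n^r$. The polynomials of degree less than $\lceil i^{1/r}\rceil$ in each variable form a subspace of $\M_n\otimes\C$ of dimension at least $i$. By \eqref{rho} and Lemma \ref{lem:singular}(2), there is a constant $C'$ such that
\begin{equation}\label{slower}
s_i\ge\rho^{-i^{1/r}}/(C'N).
\end{equation}
By Lemma \ref{lem:singular}(1), $t_j\le N^{2N}t_N/(s_{j+1}\cdots s_N)$. For $j=\lfloor\theta N\rfloor$ we have
\[\sum_{i>j}i^{1/r}=\Big(\frac r{r+1}\big(1-\theta^{1+1/r}\big)+o(1)\Big)nN .\]
Take logarithms and divide by $e_n\sim rnN/2$.
\end{proof}

\section{Linear independence criterion}\label{sect:crit}

\subsection{An upper bound for the Selberg polynomials}
\begin{lem}\label{lem:upper}
Let $x=q\xi+v$, where $|q|\le Be^{kT(1-\theta)}$ and $|v|\le Be^{-kT\theta}$. Then
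\[ |S_k(x)|\le(2BC_0)^N\,\Phi_\M(T,\theta)^k .\]
\end{lem}

\begin{proof}
Expand $(qL_\xi+L_v)^{\otimes N}$ into $2^N$ terms. A term with $h$ factors $qL_\xi$ integrates $h$ of the variables over $\tau$ and the others over $K$. Since $|V_\M|$ is symmetric, its value on $V_\M^{2k}$ has modulus at most
\[ C_0^N|q|^h|v|^{N-h}t_h^{2k}\le(BC_0)^N\big(e^{T(h-\theta N)}t_h^2\big)^k. \qedhere\]
\end{proof}

\subsection{The criterion for a single module}
\begin{thm}\label{thm:single}
Let $\M$ be a module and $0<\theta\le1$. If $\Phi_\M(T,\theta)\,\delta^*(\M)<1$ for some $T\ge0$, then $\Theta(\xi)<\theta$.
\end{thm}

\begin{proof}
The hypothesis is an open condition on $(T,\theta)$, so we may increase $T$ and decrease $\theta$ slightly. It is therefore enough to prove \eqref{approx} when the hypothesis holds with $T>0$ and $\theta<1$.

Suppose that \eqref{approx} fails. Then for arbitrarily large $q$ there are integer vectors $x=q\xi+v$ with $|v|\le q^{-\theta/(1-\theta)}$. Define $k$ by
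\[ e^{kT(1-\theta)}\le q<e^{(k+1)T(1-\theta)},\]
so that $|v|\le e^{-kT\theta}$ and $k\to\infty$ with $q$.

Take $\ell$, $k_0$ and $U$ from Lemma \ref{lem:nonvanishing}. For each $k'$ with $k\le k'\le k+\ell$, Lemma \ref{lem:upper} applies with $B=e^{(\ell+1)T}$ and gives
\[ |\Delta_{k'}S_{k'}(x)|\le(2BC_0)^N\,\Delta_{k'}\,\Phi_\M(T,\theta)^{k'}.\]
The left-hand side is an integer. The right-hand side tends to zero, because $N$ and $B$ are fixed. Hence $S_k(x)=\cdots=S_{k+\ell}(x)=0$ when $q$ is large. By homogeneity these polynomials also vanish at $x/q$, which tends to $\xi$ and so eventually lies in $U$. This contradicts Lemma \ref{lem:nonvanishing}.
\end{proof}

\begin{proof}[Proof of Criterion \ref{crit}]
Since $N_n\log N_n=o(e_n)$, the hypothesis implies that
\[ N_n^{4N_n}\,t_{\lfloor\theta N_n\rfloor}(\M_n)^2\,\delta^*(\M_n)<1\]
for all large $n$. Fix one such $n$. By Corollary \ref{cor:Phi}, the module $\M_n$ satisfies the hypothesis of Theorem \ref{thm:single}. Hence $\Theta(\xi)<\theta$, and $D(\xi)>1/\theta$ by Lemma \ref{lem:dirichlet}.
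\end{proof}

\section{Quadratic forms at approximations to the periods}\label{sect:gram}

We now work with $k=1$. Recall that $P_n=\delta_n\det Q_n$ is a homogeneous polynomial of degree $N_n$ with integer coefficients, and that $P_n(\xi)>0$.

\subsection{The positive definite range}
The first statement holds for arbitrary modules.

\begin{prop}\label{prop:perturb}
Let $a,g>0$. Suppose that $P_n(\xi)^{1/N_n}\le e^{-an+o(n)}$, and that
\[\|F\|_K^2\le e^{gn+o(n)}\int_\sigma F^2\omega\]
uniformly for $F\in\M_n\otimes\R$. Then $\Theta(\xi)\le1-a/g$.
\end{prop}

\begin{proof}
Fix $0<\varepsilon<a$. Let $x=q\xi+v$ be an integer vector with $q$ large, and put $n=\lceil(\log q)/(a-\varepsilon)\rceil$. Suppose that $|v|\le qe^{-(g+\varepsilon)n}$. Then
\[|L_v(F^2)|\le C_0|v|\,\|F\|_K^2\le\tfrac q2\,L_\xi(F^2)\qquad (F\in \M_n\otimes\R).\]
So $\frac q2Q_n(\xi)\le Q_n(x)\le\frac{3q}2Q_n(\xi)$ as quadratic forms. It follows that $0<P_n(x)\le(3q/2)^{N_n}P_n(\xi)<1$, which is impossible for an integer.

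Therefore $|v|>qe^{-(g+\varepsilon)n}\gg q^{1-(g+\varepsilon)/(a-\varepsilon)}$. Since $\varepsilon$ is arbitrary, \eqref{approx} holds for every $\theta\in(0,1)$ with $\theta>1-a/g$. Finally $1-a/g>0$, because $\Theta(\xi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gram}(1)]
We have $\det Q_n(\xi)\le S_1(\xi)\le C_0^{N_n}t_{N_n}(\M_n)^2$ and $e_n/N_n\sim rn/2$. Apply the proposition with $g=2\log\rho$ and any positive $a<-\frac r2\log(\ts_1^2\,\delta)$.
\end{proof}

\subsection{Half of the points}
\begin{proof}[Proof of Theorem \ref{thm:gram}(2)]
Since $\ts_1\le\ts_{1/2}$, part (1) gives $D(\xi)\ge2$. Suppose that $D(\xi)=2$. On the plane $E$ consider the norms
\[ \|q\xi+v\|_T=\max\big(|q|e^{-T/2},\,|v|e^{T/2}\big)\qquad(v\perp\xi,\ T\geq 0).\]
Their unit balls all have the same area. So the least norm of a non-zero vector of $E\cap\Z^m$ is at most a constant $C_1$.

Call $T$ \emph{balanced} if this least norm is attained by two independent vectors. There are arbitrarily large balanced $T$. Otherwise the shortest vector would be unique up to sign for all large $T$, hence locally constant, hence constant. Its norm would then tend to infinity, since it does not lie on $\R\xi$.

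Let $T$ be balanced, with independent shortest vectors $x_1,x_2$. Let $n\ge 2$ and write $N=N_n$. The restriction of $P_n$ to $E$ is a non-zero binary form of degree $N$. It is therefore non-zero at one of the points $x=x_1+hx_2$, $0\le h\le N$. Lemma \ref{lem:upper}, with $k=1$ and $B=C_1(N+1)$, gives
\begin{equation}\label{balanced}
1\le|P_n(x)|\le N^{O(N)}\,\delta_n\,\Phi_{\M_n}(T,\tfrac12),
\end{equation}
where the implied constant is independent of $n$ and $T$.

Let $s_i^{(n)}$ be the numbers attached to $\M_n$ by Lemma \ref{lem:singular}. Put $j_n=\lfloor N_n/2\rfloor$ and $T_n=-2\log s^{(n)}_{j_n}$. By \eqref{slower}, $T_n=O(n)$. We claim that for infinitely many $n$ there is a balanced $T\ge T_n$ such that
\begin{equation}\label{product}
\prod_{i>j_n}\max\big(1,e^T(s_i^{(n)})^2\big)\le N^{O(N)}.
\end{equation}
If $T_n$ is bounded along a subsequence, one fixed balanced $T$ will do, as the product is at most $e^{TN}$.

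Otherwise $T_n\to\infty$. Given a large balanced $T$, let $n$ be the largest index with $T_n\le T$. Then $T<T_{n+1}=O(n)$, and in particular $n\to\infty$ with $T$. There are $O(n^{r-1})$ indices with $j_n<i<j_{n+1}$, and each contributes at most $e^T=e^{O(n)}$. Since $\M_n\subset\M_{n+1}$, Lemma \ref{lem:singular}(2) gives $s_i^{(n)}\le N_{n+1}s_i^{(n+1)}$. So each index $i\ge j_{n+1}$ contributes at most $N_{n+1}^2$. This proves the claim.

Combining \eqref{Phi}, \eqref{balanced} and \eqref{product}, we find $1\le N^{O(N)}\delta_n\,t_{j_n}(\M_n)^2$ for infinitely many $n$. Since $N\log N=o(e_n)$, this contradicts $\ts_{1/2}^2\,\delta<1$.
\end{proof}

\section{Denominators}\label{sect:den}

\begin{prop}\label{prop:den}
Assume \eqref{den}. For the rectangular modules, $\log\delta^*\le2wc_r/r$.
\end{prop}

\begin{proof}
List the exponents of $\M_n$ as $\lambda^{(1)},\ldots,\lambda^{(N)}$, with $|\lambda^{(i)}|$ non-increasing. There are $|\lambda^{(i)}|^r$ exponents of smaller norm than $\lambda^{(i)}$, and they all come after it. Hence $|\lambda^{(i)}|\le n(1-i/N)^{1/r}$, and
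\[ \frac1j\sum_{i\le j}|\lambda^{(i)}|\le n\,\psi(j/N),\qquad\text{where }\ \psi(y)=\frac1y\int_0^y(1-t)^{1/r}dt .\]

The polynomial $V_{\M_n}^{2k}$ is a sum of terms $\pm\prod_lf^{\mu_l}(z_l)$, where $\mu_l=\sum_{h=1}^{2k}\lambda^{(\pi_h(l))}$ for some permutations $\pi_1,\ldots,\pi_{2k}$. By the triangle inequality, any $j$ of the numbers $|\mu_l|$ have sum at most $2k\sum_{i\le j}|\lambda^{(i)}|$. So the $j$-th largest of them is at most $2kn\,\psi(j/N)$. The value of $L_x^{\otimes N}$ on this term is $\pm\prod_lL_x(f^{\mu_l})$. By \eqref{den}, the denominators of all the terms are cleared by the single integer
\[ \prod_{j=1}^N d^{\,w}_{\lfloor2kn\psi(j/N)\rfloor}.\]
The prime number theorem gives $\log d_h\sim h$. Since $\psi$ is decreasing and $\int_0^1\psi=c_r/2$, we obtain
\[ \log\delta^*(\M_n)\le2wn\sum_{j=1}^N\psi(j/N)\le wc_r\,nN .\]
Divide by $e_n\sim rnN/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intuitive}]
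Propositions \ref{prop:rect} and \ref{prop:den} give
\begin{equation}\label{closed}
\tfrac12\log(\ts_\theta^2\,\delta^*)\le\frac{2\log\rho}{r+1}\big(1-u(c_r)-\theta^{1+1/r}\big).
\end{equation}
By Criterion \ref{crit}, $D(\xi)>1/\theta$ for every $\theta\in(0,1]$ with $\theta^{1+1/r}>1-u(c_r)$. Since $D(\xi)$ is finite, this proves (1).

The row of $Q_n$ indexed by $\lambda$ is cleared by $d^w_{n+|\lambda|}$. As in \cite[\S7.4]{Br}, we may therefore choose the $\delta_n$ so that $\log\delta\le2wb_r/r$. Then (2) follows from Theorem \ref{thm:gram}(1). Moreover \eqref{closed} holds with $\delta$ and $b_r$ in place of $\delta^*$ and $c_r$, so (3) follows from Theorem \ref{thm:gram}(2).
\end{proof}

\section{Examples}

\subsection{The dimension bound is optimal}
\begin{prop}\label{prop:sharp}
For every $\theta\in(0,1]$ there are Mellin integrals and modules such that $\ts_\theta^2\,\delta^*<1$ and $D(\xi)=\lfloor1/\theta\rfloor+1$.
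\end{prop}

\begin{proof}
Let $D=\lfloor1/\theta\rfloor+1$ and let $\mathbb K\subset\R$ be a totally real field of degree $D$. By Dirichlet's unit theorem, for every large $h$ there is a unit $\epsilon$ with $\log|\epsilon|=-(D-1)h+O(1)$, whose other conjugates satisfy $\log|\epsilon'|=h+O(1)$. Such a unit generates $\mathbb K$. Let $\Lambda$ be the largest modulus of a conjugate. Since $D\theta>1$, we may fix $h$ so that
\[\theta\log|\epsilon|+(1-\theta)\log\Lambda=(1-D\theta)h+O(1)<0 .\]

Take $X=\mathrm{Spec}\,\mathbb K[y]$, regarded as a variety over $\Q$, with $Y=\{y(1-y)=0\}$, $\omega=dy$ and $f=(\epsilon,y)$. Let $\sigma$ be the interval $[0,1]$ in the component given by $\mathbb K\subset\R$. With $\omega_i=\epsilon^{i-1}dy$, the periods are $1,\epsilon,\ldots,\epsilon^{D-1}$. The product of the set of conjugates of $\epsilon$ with $[0,1]$ is a carrier.

Let $N=\lfloor\sqrt n\rfloor$, $\M_n=\bigoplus_{i<N}\Z\,\epsilon^ny^i$ and $e_n=nN$. Then $t_j\le|\epsilon|^{nj}\Lambda^{n(N-j)}$, so $\ts_\theta<1$. The integer $d_{2kN}^N$ is a denominator for $S_k$. Hence $\log\delta^*(\M_n)\le2N^2$ and $\delta^*\le1$.
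\end{proof}

\subsection{One-parameter families}
Let $r=1$, with $f$ not algebraic over $\Q$. Assume \eqref{den}, and suppose that $0\le f\le\eta$ on $\sigma$ and $a_i(f^n)=O(\Lambda^n)$. Put
\[\alpha=-\log\eta-w,\qquad\beta=\log\Lambda+w,\]
and assume that $\alpha>0$. For the linear forms $d_n^w\int_\sigma f^n\omega$, these data give the classical bounds $D(\xi)\ge1+\alpha/\beta$ and $\Theta(\xi)\le\beta/(\alpha+\beta)$ of \cite{Ne}. Neither is ever attained.

\begin{prop}\label{prop:nest}
In this situation, $\Theta(\xi)<\beta/(\alpha+\beta)$.
\end{prop}

\begin{proof}
For each $n$, one of the integers $d_n^wa_i(f^n)$ is non-zero. So $\beta\ge0$ and $\Lambda>\eta$. By Cauchy's formula, the closed disc of any radius $\Lambda'>\Lambda$ about $0$ is a carrier.

Fix $0<\nu<1$. Let $N=\lfloor\nu n\rfloor$, $\M_n=\bigoplus_{i<N}\Z f^{n+i}$ and $e_n=nN$. Then
\[|V_{\M_n}(z)|=\prod_l|z_l|^n\prod_{l<l'}|z_l-z_{l'}|.\]
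The factors involving only $z_1,\ldots,z_j\in[0,\eta]$ have product $|\det(z_l^n(\eta-z_l)^i)|$, where $0\le i<j$ and $1\le l\le j$. On $[0,\eta]$ we have $z^n(\eta-z)^i\le\eta^{n+i}(i/n)^i\le\eta^n\nu^i$. Bounding the other factors trivially gives
\[ t_j\le j!\,\eta^{nj}\,\nu^{j(j-1)/2}\,(\Lambda')^{n(N-j)}\max(1,2\Lambda')^{N^2/2}.\]
The integer $d^{\,wN}_{2k(n+N)}$ is a denominator for $S_k$, so $\log\delta^*\le2w(1+\nu)$. Therefore
\[ \tfrac12\log(\ts_\theta^2\,\delta^*)\le(1-\theta)\Big(\beta+\log\frac{\Lambda'}{\Lambda}\Big)-\theta\alpha+\frac\nu2\Big(\theta^2\log\nu+\log^+(2\Lambda')+2w\Big).\]
For fixed $\theta>0$, the last term is negative when $\nu$ is small. Taking $\Lambda'$ close to $\Lambda$, we see that Criterion \ref{crit} applies to every $\theta\in(0,1]$ with $\theta\ge\beta/(\alpha+\beta)$. Since $\Theta(\xi)>0$, this forces $\beta>0$, and we may take $\theta=\beta/(\alpha+\beta)$.
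\end{proof}

\subsection{The two-parameter family for $\zeta(2)$}
On $\mathcal M_{0,5}$, take
\[f_1=\frac{y(1-x)}{1-xy},\qquad f_2=x(1-y),\qquad \omega=\frac{dx\,dy}{1-xy}.\]
According to \cite[\S9.3]{Br}, condition \eqref{den} holds with $r=w=2$ and $\xi=(1,\zeta(2))$, and $\ts_1^2<0.023$. Since $c_2=\frac{32}9-\frac83\log2$, we have $e^{-2c_2}>0.032$. Thus Criterion \ref{crit} applies with $\theta=1$, and Brown's two-dimensional proof also yields a finite irrationality exponent. We make no claim on the numerical bounds for this exponent, for which see \cite{NG2}.

\section{Comments and variants}

\subsection{Linear independence measures}
Let $m\geq 2$. If Criterion \ref{crit} applies with $\theta=1/(m-1)$, then the $\xi_i$ are linearly independent over $\Q$, and $\Theta=\Theta(\xi)<1/(m-1)$. Let $\kappa$ be the supremum of the $s$ such that $|\sum n_i\xi_i|<(\max|n_i|)^{-s}$ has infinitely many integer solutions. Khintchine's transference inequality says that the exponent of simultaneous approximation is at least $\kappa/((m-2)\kappa+m-1)$. By \eqref{approx}, that exponent is at most $\Theta/(1-\Theta)$. Hence
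\[ \kappa\le\frac{(m-1)\Theta}{1-(m-1)\Theta}<\infty .\]

\subsection{Beyond positivity}
Positivity enters the proof of Theorem \ref{thm:single} only through \eqref{positive}. The theorem remains true for a signed or complex form $\omega|_\sigma$, provided that the $\xi_i$ are real and $S_k(\xi)\ne0$ for infinitely many $k$. Indeed, one may then choose $k_0$ among these $k$ in Lemma \ref{lem:nonvanishing}. No lower bound on the size of the integrals is needed.

\begin{thebibliography}{FLSZ26}

\bibitem[Bro26]{Br} F.~Brown, \emph{Mellin transforms, transfinite diameter and rational approximations of integrals}, arXiv:2604.20741.

\bibitem[CDT24]{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem[Dim26]{CM} \emph{Dimension and irrationality in Chowla--Milnor spaces}, arXiv:2612.44802.

\bibitem[DR26]{DR} M.~Davidson and A.~Raja, \emph{Four-window Pearson determinants and the irrationality measure of $\zeta(3)$}, arXiv:2612.04171.

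\bibitem[Fau26]{Fa} Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, 2026.

\bibitem[FLSZ26]{FLSZ} S.~Fischler, L.~Lai, J.~Sprang and W.~Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156.

\bibitem[Lai26]{Lai} L.~Lai, \emph{The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$}, arXiv:2610.06838.

\bibitem[LS91]{LS} F.~Loeser and C.~Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991), 458--503.

\bibitem[LT02]{LT} J.-G.~Luque and J.-Y.~Thibon, \emph{Hankel hyperdeterminants and Selberg integrals}, arXiv:math-ph/0211044.

\bibitem[Nes85]{Ne} Yu.~V.~Nesterenko, \emph{On the linear independence of numbers}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1985), no.~1, 46--49.

\bibitem[NG26a]{NG2} D.~Niedbala Giraudin, \emph{A new upper bound for the irrationality exponent of $\zeta(2)$}, arXiv:2610.02912.

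\bibitem[NG26b]{NG5} D.~Niedbala Giraudin, \emph{A new upper bound for the irrationality exponent of $\zeta(5)$}, arXiv:2611.01708.

\bibitem[Pri05]{Pr} I.~E.~Pritsker, \emph{The Gelfond--Schnirelman method in prime number theory}, Canad. J. Math. \textbf{57} (2005), 1080--1101.

\bibitem[Zud17]{Zu} W.~Zudilin, \emph{A determinantal approach to irrationality}, Constr. Approx. \textbf{45} (2017), 301--310.

\end{thebibliography}

\end{document}
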